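\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\Rpi}{\pi_\rho}
\newcommand{\grid}[1]{[\eta_1^{1/p_1},\dots,\eta_{#1}^{1/p_{#1}}]}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{HH}
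\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\modu}{\mathsf{mod}}

\begin{document}

\title[Tilting on Geigle-Lenzing weighted projective varieties]{Tilting objects and tilting bundles on Geigle-Lenzing weighted projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Geigle-Lenzing order on a projective scheme has a tilting object whenever every intersection of its weighted divisors has one, and that it has a tilting bundle whenever every such intersection has a tilting bundle. This removes both compatibility conditions from a theorem of Lerner and Oppermann, along with smoothness and transversality. We prove the converse for a class of smooth centres which contains all rational surfaces and all projective spaces. In particular we list the normal crossing arrangements of smooth hypersurfaces in $\P^d$ whose Geigle-Lenzing orders admit a tilting object.
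\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every weighted projective line of Geigle and Lenzing \cite{GL} carries a tilting bundle, and this links its coherent sheaves to modules over a canonical algebra. The same is true of $\P^d$ weighted along hyperplanes in general position, by Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} and by Iyama and Lerner \cite{IL}. The latter paper works with modules over an order on $\P^d$. Lerner and Oppermann \cite{LO} considered such orders on other varieties, and Chan \cite{Ch} studied tilting bundles with $2$-hereditary endomorphism algebra on weighted surfaces. We work in the following generality.

\begin{definition}\label{def:order}
Let $X$ be a projective scheme over a field $k$ and put $\O=\O_X$. Let $L_1,\dots,L_n$ be effective Cartier divisors which \emph{meet properly}: at each point, local equations of the $L_i$ through that point form a regular sequence. Given weights $p_i\ge2$, the associated \emph{Geigle-Lenzing (GL) order} is
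\[
A=\bigotimes_{i=1}^nA_i,\qquad
A_i=\begin{bmatrix}
\O&\O(-L_i)&\dots&\O(-L_i)\\
\O&\O&\ddots&\vdots\\
\vdots&\vdots&\ddots&\O(-L_i)\\
\O&\O&\dots&\O
\end{bmatrix}\subset M_{p_i}(\O).
\]
Its \emph{strata} are the schemes $L_I=\bigcap_{i\in I}L_i$ for $I\subseteq\{1,\dots,n\}$, including $L_\emptyset=X$. We write $\O_I=\O_{L_I}$, and $\modu A$ for the category of coherent left $A$-modules. A \emph{bundle} is a locally projective object of $\modu A$.
\end{definition}

The main theorem of Lerner and Oppermann \cite[Theorem 6.7]{LO} assumes that $k$ is algebraically closed, that $X$ is smooth and that $\sum L_i$ has simple normal crossings. It builds a tilting object of $\modu A$ from tilting objects $T_I\in\coh L_I$ which satisfy, for $I\cap J=\emptyset$ and $j\notin I\cup J$,
\begin{enumerate}
\item[(C1)] $T_I\otimes\O_J\otimes\O(-L_j)\to T_I\otimes\O_J$ is injective;
\item[(C2)] $\Ext^i_{\O_{I\cup J}}(T_I\otimes\O_J,T_{I\cup J})=0$ for $i>0$.
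\end{enumerate}
If the $T_I$ are locally free, these conditions can be arranged by twisting. For general sheaves they cannot. Moreover, the resulting object has torsion summands along the weighted divisors, so it generalises the squid and not the canonical tilting bundle. We show that no conditions are needed, and that the torsion can be avoided.

\begin{theorem}[Theorem \ref{thm:order}]\label{thm:A}
Let $A$ be a GL order.
\begin{enumerate}
\item If every stratum has a tilting object, then $\modu A$ has a tilting object.
\item If every stratum has a tilting bundle, then $\modu A$ has a tilting bundle.
\end{enumerate}
\end{theorem}

A tilting object is always a sheaf here, not a complex. In the presence of singularities it is required to generate the perfect complexes.

Let us describe the construction for one divisor $L$ of weight $2$. An $A$-module is then a factorisation $Y_2(-L)\to Y_1\to Y_2$ of the natural map. Take arbitrary tilting objects $T$ on $X$ and $N$ on $L$. As a sheaf on $X$, $N$ is the only cohomology of a bounded complex with terms in $\add T$. Let $W\subseteq Z$ be the boundaries and cycles of this complex in degree $0$. Then
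\[
\big(T(-L)\to T\xrightarrow{\ \mathrm{id}\ }T\big)\ \oplus\ \big(Z(-L)\to W\hookrightarrow Z\big)
\]
is tilting, and it is a bundle if $T$ and $N$ are.

The sequence $0\to W\to Z\to N\to0$ is an approximation in the sense of Auslander and Buchweitz \cite{AB}. Using such truncations to glue silting objects along a recollement is due to Liu, Vit\'oria and Yang \cite{LVY}, who also characterise, for algebras of finite global dimension, when the result is a tilting complex. Liu and Zhou \cite{LiZh} glue tilting objects in abelian categories with enough projectives and injectives, under exactness hypotheses on the recollement. The point here is that the recollement of \cite{LO} has one further exact adjoint. As a result, if we keep the tilting object on $X$ and modify the one on $L$, the glued object is always a sheaf.

It is natural to ask whether Theorem \ref{thm:A} has a converse. We prove this in the following range.

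\begin{theorem}[Theorem \ref{thm:converse}]\label{thm:B}
Let $k=\mathbb C$, let $X$ be smooth and let $\sum L_i$ have simple normal crossings. Suppose that each connected component of each stratum has dimension at most $1$, or is a surface of Kodaira dimension at most $0$, or is a complete intersection in a projective space, or has a tilting bundle. Then the following are equivalent: $\modu A$ has a tilting object; $\modu A$ has a tilting bundle; every stratum has a tilting bundle.
\end{theorem}

For instance, let $X=\P^d$ with $d\ge3$ and let the $L_i$ be smooth hypersurfaces with normal crossings. Then a tilting object exists exactly for hyperplanes together with at most one quadric, for a single cubic surface, and for a pair of quadrics when $d$ is even (Corollary \ref{cor:Pd}).

We do not prove the converse in general. It asks for tilting objects to descend to certain semiorthogonal components, and this is false for arbitrary components \cite{Kr}. Even for surfaces, the remaining cases are tied to the question whether a surface with a tilting bundle is rational \cite{HP}. To our knowledge that question is open; see \cite{BS,LZ1,LZ2} for partial results.

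Section \ref{sec:setup} recalls the grid categories of \cite{LO}. Section \ref{sec:one} contains the gluing construction for one weight, and Section \ref{sec:general} iterates it for arbitrary grid categories. In Section \ref{sec:order} we turn to orders and prove Theorem \ref{thm:A}. The converse is treated in Section \ref{sec:converse}, and Section \ref{sec:examples} gives examples.

\section{Setup and Notation}\label{sec:setup}

Let $\A$ be an abelian category and $T\in\A$. We write $\add T$ for the direct summands of finite sums of copies of $T$, and $\thick T$ for the thick subcategory of $\Db(\A)$ generated by $T$.

\begin{definition}\label{def:tilting}
The object $T$ is \emph{rigid} if $\Ext^i_\A(T,T)=0$ for all $i>0$. It is \emph{tilting} if it is rigid and $\thick T=\Db(\A)$.
\end{definition}

This is the customary form of the generation condition, and it is the one recorded for GL orders in \cite[Corollary 6.4]{LO}. It is self-dual, so we need no separate notion of cotilting.

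Fix an exact functor $F\colon\A\to\A$, a natural transformation $\eta\colon F\to\mathrm{id}$ with $F\eta=\eta F$, and an integer $p\ge2$. Following \cite{LO}, let $\C=\A[\eta^{1/p}]$ be the category of sequences
\[
Y=(FY_p\to Y_1\to\dots\to Y_p)
\]
such that, for each $a$, the composite $FY_a\to\dots\to FY_p\to Y_1\to\dots\to Y_a$ equals $\eta(Y_a)$. It is abelian, and exactness is tested componentwise. Let $\A_\eta\subseteq\A$ be the full abelian subcategory of objects $N$ with $\eta(N)=0$.

We use three exact functors:
\[
\pi Y=Y_p,\qquad \Rpi M=(FM\xrightarrow{\eta(M)}M=\dots=M),\qquad \sigma Y=Y_1.
\]
A morphism $Y\to\Rpi M$ is determined by its last component, and a morphism $\Rpi M\to Y$ by its first. By naturality of $\eta$, this component may be prescribed arbitrarily. Hence $(\pi,\Rpi,\sigma)$ is an adjoint triple. An adjunction between exact functors extends termwise to derived categories, so
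\begin{equation}\label{eq:adj}
\Ext^i_\C(Y,\Rpi M)=\Ext^i_\A(\pi Y,M),\qquad \Ext^i_\C(\Rpi M,Y)=\Ext^i_\A(M,\sigma Y).
\end{equation}
The pair $(\pi,\Rpi)$ belongs to the recollement of \cite[Proposition 3.5]{LO}, and $\sigma$ is the further adjoint mentioned in the introduction.

The subcategory $\ker\pi$ is the category of sequences $G_1\to\dots\to G_{p-1}$ in $\A_\eta$. For $N\in\A_\eta$ and $1\le a\le p-1$, let $N^{(a)}\in\ker\pi$ have $N$ in positions $1,\dots,a$, joined by identities, and $0$ elsewhere. Put
\[
\delta N=N^{(1)}\oplus\dots\oplus N^{(p-1)}.
\]
For $M\in\A$ and $1\le a\le p$, let $P_aM\in\C$ have $FM$ in positions $1,\dots,a-1$ and $M$ in positions $a,\dots,p$, with $\eta(M)$ as the arrow into position $a$ and identities elsewhere. The functor $P_a$ is left adjoint to $Y\mapsto Y_a$, and $P_1=\Rpi$.

As in \cite{LO}, we make the following assumption in this section and the next.

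\begin{assumption}\label{ass:one}
Every object of $\A$ is a quotient of an object $M$ for which $\eta(M)$ is a monomorphism.
\end{assumption}

The next lemma is \cite[Proposition 3.10]{LO}. We recall its proof to show that it needs no finiteness hypothesis and no condition on a base field.

\begin{lemma}\label{lem:ff}
The functor $\Db(\ker\pi)\to\Db(\C)$ is fully faithful.
\end{lemma}

\begin{proof}
Let $\E\subseteq\C$ consist of those $Y$ for which $FY_p\to Y_{p-1}$ is a monomorphism. It contains $\ker\pi$ and is closed under subobjects and extensions. Given $Y\in\C$, choose epimorphisms $M_a\to Y_a$ with $\eta(M_a)$ monic. Then $\bigoplus_aP_aM_a$ lies in $\E$ and maps onto $Y$. Hence $\Db(\E)\simeq\Db(\C)$.

The inclusion $\ker\pi\subseteq\E$ has the left adjoint $Y\mapsto(\cok(FY_p\to Y_a))_{a<p}$, which is exact on $\E$ by the snake lemma. So the adjunction passes to derived categories, and its counit remains invertible.
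\end{proof}

\section{Tilting for a single weight}\label{sec:one}

We begin with the shape of $\Db(\C)$. For root stacks the following decomposition is due to Ishii and Ueda \cite{IU} and to Bergh, Lunts and Schn\"urer \cite{BLS}.

\begin{lemma}\label{lem:sod}
The functors $\Rpi$ and $(-)^{(a)}$ are fully faithful on bounded derived categories, and there is a semiorthogonal decomposition
\[
\Db(\C)=\big\langle\Rpi\Db(\A),\ \Db(\A_\eta)^{(p-1)},\dots,\Db(\A_\eta)^{(1)}\big\rangle.
\]
If $N$ is rigid in $\A_\eta$, then $\delta N$ is rigid in $\C$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $\Rpi$ is fully faithful and $\Ext^*_\C(G,\Rpi M)=0$ for all $G\in\ker\pi$. On $\ker\pi$, the exact functor $(-)^{(b)}$ is right adjoint to the exact functor $G\mapsto G_b$. With Lemma \ref{lem:ff} this gives
\[
\Ext^i_\C(N^{(a)},N'^{(b)})=\begin{cases}\Ext^i_{\A_\eta}(N,N')&\text{if }b\le a,\\0&\text{if }b>a.\end{cases}
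\]
Only generation remains to be checked. The unit $Y\to\Rpi\pi Y$ has its kernel and cokernel in $\ker\pi$. Every object of $\ker\pi$ is filtered by objects concentrated in one position. Finally, the object with $N$ in position $a$ is the kernel of the epimorphism $N^{(a)}\to N^{(a-1)}$, where $N^{(0)}=0$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $T\in\A$ be rigid and let $N\in\A$ lie in $\thick T$. There are exact sequences
\[
0\to W\to Z\to N\to0\qquad\text{and}\qquad0\to N\to W'\to Z'\to0
\]
in which $W,W'$ have finite resolutions, and $Z,Z'$ have finite coresolutions, by objects of $\add T$. For all $i>0$,
\begin{equation}\label{eq:van}
\Ext^i_\A(T,W)=\Ext^i_\A(Z,T)=\Ext^i_\A(Z,W)=0,
\end{equation}
and the same holds for $W'$ and $Z'$.
\end{lemma}

\begin{proof}
Since $T$ is rigid, $\Kb(\add T)\to\Db(\A)$ is fully faithful. Its source is idempotent complete \cite{BSc}, so its essential image is $\thick T$. Thus $N$ is isomorphic to a bounded complex $(Q^\bullet,d)$ over $\add T$, which has no cohomology outside degree $0$. Put
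\[
W=\im d^{-1},\qquad Z=\ker d^0,\qquad W'=\cok d^{-1},\qquad Z'=\im d^0.
\]
The two halves of $Q^\bullet$ supply the resolutions and coresolutions. Each group in \eqref{eq:van} is then a group of homotopy classes of maps from a complex in degrees $\ge0$ to a complex in degrees $\le-i$, so it vanishes.
\end{proof}

The next proposition is the main step. It assumes nothing about extensions between $T$ and $G$.

\begin{proposition}\label{prop:glue}
Let $T\in\A$ be rigid. Let $G\in\ker\pi$ be rigid in $\C$, and suppose that $N=\sigma G$ lies in $\thick T$. Choose sequences for $N$ as in Lemma \ref{lem:approx}, and let $\varepsilon\colon\Rpi N\to G$ be the counit. Define $U\in\C$ in one of two ways.
\begin{enumerate}
\item[(a)] Push out $0\to\Rpi N\to\Rpi W'\to\Rpi Z'\to0$ along $\varepsilon$, to obtain
\[0\to G\to U\to\Rpi Z'\to0.\]
\item[(b)] If $\varepsilon$ is an epimorphism, take the kernel of $\Rpi Z\to\Rpi N\to G$, to obtain
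\[0\to U\to\Rpi Z\to G\to0.\]
\end{enumerate}
In either case $\Rpi T\oplus U$ is rigid and $\thick(\Rpi T\oplus U)=\thick(\Rpi T\oplus G)$.
\end{proposition}

\begin{proof}
The functors $\pi$ and $\sigma$ are exact, $\pi G=0$, and $\sigma\varepsilon=\mathrm{id}_N$. Therefore $(\sigma U,\pi U)\cong(W',Z')$ in case (a), and $(\sigma U,\pi U)\cong(W,Z)$ in case (b). Dropping the primes in case (a), we have in both cases a triangle
\begin{equation}\label{eq:tri}
G'\to U\to\Rpi Z\to G'[1],
\end{equation}
where $G'=G$ in case (a) and $G'=G[-1]$ in case (b). As $Z\in\thick T$, this proves the equality of thick subcategories.

Let $i>0$. By \eqref{eq:adj} and \eqref{eq:van},
\begin{align*}
\Ext^i_\C(\Rpi T,\Rpi T)&=\Ext^i_\A(T,T)=0,&\Ext^i_\C(\Rpi T,U)&=\Ext^i_\A(T,W)=0,\\
\Ext^i_\C(U,\Rpi T)&=\Ext^i_\A(Z,T)=0,&\Ext^i_\C(\Rpi Z,U)&=\Ext^i_\A(Z,W)=0.
\end{align*}
Since $\pi G'=0$, there are no nonzero morphisms from $G'$ to any shift of $\Rpi Z$. Applying $\Hom(G',-)$ to \eqref{eq:tri} therefore gives
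\[
\Hom(G',U[i])\cong\Hom(G',G'[i])=\Ext^i_\C(G,G)=0.
\]
Now apply $\Hom(-,U[i])$ to \eqref{eq:tri}. In the exact sequence
\[
\Ext^i_\C(\Rpi Z,U)\to\Ext^i_\C(U,U)\to\Hom(G',U[i])
\]
both outer terms are zero, and hence so is the middle one.
\end{proof}

\begin{theorem}\label{thm:one}
Let $T$ be tilting in $\A$ and let $N$ be tilting in $\A_\eta$. Choose $0\to W\to Z\to N\to0$ in $\A$ as in Lemma \ref{lem:approx}. For $1\le a\le p-1$ let
\[
U_a=\big(FZ\to\underbrace{W=\dots=W}_{a}\hookrightarrow\underbrace{Z=\dots=Z}_{p-a}\big)
\]
be the kernel of $\Rpi Z\to N^{(a)}$. Then $\Rpi T\oplus U_1\oplus\dots\oplus U_{p-1}$ is tilting in $\A[\eta^{1/p}]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sod}, $G=\delta N$ is rigid and $\thick(\Rpi T\oplus G)=\Db(\C)$. We have $\sigma G=N^{\oplus(p-1)}$, and the counit $\Rpi\sigma G\to G$ is an epimorphism. Apply Proposition \ref{prop:glue}(b), using the direct sum of $p-1$ copies of the chosen sequence.
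\end{proof}

\begin{remark}
If $\Ext^i_\A(T,\sigma G)=0$ for all $i>0$, the proof of Proposition \ref{prop:glue}(a) goes through with $W'=\sigma G$ and $Z'=0$, and gives $U=G$. This is the situation of \cite{LO}, where (C1) and (C2) serve to force that vanishing.
\end{remark}

\section{Tilting with several weights}\label{sec:general}

Let $F_1,\dots,F_n$ be commuting exact endofunctors of $\A$, and let $\eta_i\colon F_i\to\mathrm{id}$ be natural transformations with $F_j\eta_i=\eta_iF_j$ for all $i,j$. Fix weights $p_i\ge2$. Each pair $(F_i,\eta_i)$ acts componentwise on the categories built from the others, and the grid category of \cite{LO} is obtained recursively:
\[
\A\grid n=\big(\A\grid{n-1}\big)[\eta_n^{1/p_n}].
\]
For $I\subseteq\{1,\dots,n\}$, let $\A_I$ consist of the objects on which $\eta_i$ vanishes for all $i\in I$. We keep the standing assumption of \cite[Section 4]{LO}.

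\begin{assumption}\label{ass:general}
For all $I$ and all $i\notin I$, every object of $\A_I$ is a quotient of some $M\in\A_I$ for which $\eta_i(M)$ is a monomorphism.
\end{assumption}

\begin{theorem}\label{thm:general}
If every $\A_I$ has a tilting object, then so does $\A\grid n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\B=\A\grid{n-1}$. Then $\B_{\eta_n}=\A_{\{n\}}\grid{n-1}$, so both $\B$ and $\B_{\eta_n}$ have tilting objects by induction.

It remains to check Assumption \ref{ass:one} for $\B$ and $\eta_n$. It holds for $\A$, and it survives the adjunction of each root $\eta_j^{1/p_j}$ with $j<n$. Indeed, any object of the enlarged category is a quotient of a sum of objects $P_aM$ with $\eta_n(M)$ monic. The components of $\eta_n(P_aM)$ are $\eta_n(M)$ and $F_j\eta_n(M)$, and both are monic. Now Theorem \ref{thm:one} applies.
\end{proof}

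\section{Applications to orders on projective schemes}\label{sec:order}

Let $A$ be a GL order as in Definition \ref{def:order}. The $L_i$ are allowed to be empty, disconnected or singular. Let $\per A$ be the thick subcategory of $\Db(\modu A)$ generated by the bundles. From now on, $T\in\modu A$ is called \emph{tilting} if it is rigid and $\thick T=\per A$. The case $n=0$ gives the meaning of the word on a stratum. If $X$ is smooth and $\sum L_i$ has simple normal crossings, then $A$ has finite global dimension \cite[Proposition 6.3]{LO}. In that case $\per A=\Db(\modu A)$, and we recover Definition \ref{def:tilting}.

Fix an ample line bundle $\O(1)$ on $X$.

\begin{lemma}\label{lem:per}
The objects $A(m)$, $m\in\mathbb Z$, generate $\per A$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $M$ be a bundle and $d=\dim X$. Choose an exact sequence $0\to K\to Q_d\to\dots\to Q_0\to M\to0$ in which each $Q_i$ is a finite sum of twists of $A$. Its class lies in $\Ext^{d+1}_A(M,K)=H^{d+1}(X,\mathcal Hom_A(M,K))=0$. So $M$ is a direct summand of the complex $Q_\bullet$ in $\Db(\modu A)$.
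\end{proof}

Suppose $n\ge1$, and put $L=L_n$, $p=p_n$ and
\[
B=A_1\otimes\dots\otimes A_{n-1},\qquad\overline B=B\otimes\O_L.
\]
In a noetherian local ring, a permutation of a regular sequence is regular. Hence the $L_i\cap L$ with $i<n$ are effective Cartier divisors on $L$ which meet properly, and $\overline B$ is their GL order. The strata of $B$ are the $L_I$ with $n\notin I$, and those of $\overline B$ are the $L_I$ with $n\in I$.

Let $F=\O(-L)\otimes-$ on $\modu B$, and let $\eta$ be induced by $\O(-L)\subseteq\O$. Decomposing an $A$-module by the diagonal idempotents of $A_n$ gives, as in \cite[Proposition 6.1]{LO},
\begin{equation}\label{eq:equiv}
\modu A\simeq(\modu B)[\eta^{1/p}],\qquad(\modu B)_\eta=\modu\overline B.
\end{equation}
Assumption \ref{ass:one} holds, because every $B$-module is a quotient of a sum of twists of $B$, and $B$ is locally free over $\O$. Under \eqref{eq:equiv}, the decomposition of $A$ into columns reads $A=P_1B\oplus\dots\oplus P_pB$. Here $P_1B=\Rpi B$, and there are exact sequences
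\begin{equation}\label{eq:columns}
0\to P_{a+1}B\to P_1B\to\overline B^{(a)}\to0\qquad(1\le a\le p-1).
\end{equation}

\begin{theorem}\label{thm:order}
If every stratum of $A$ has a tilting object, then $\modu A$ has a tilting object. If every stratum has a tilting bundle, then $\modu A$ has a tilting bundle.
\end{theorem}

\begin{proof}
We use induction on $n$, for all projective schemes at once. There is nothing to prove for $n=0$. For $n\ge1$, induction provides tilting objects $T\in\modu B$ and $N\in\modu\overline B$.

By Lemma \ref{lem:per}, $N$ lies in the thick subcategory generated by the $\overline B(m)$. The sequence $0\to B(-L)\to B\to\overline B\to0$ then shows that, as a $B$-module, $N\in\per B=\thick T$. The object $\delta N$ is rigid by Lemma \ref{lem:sod}. Thus Proposition \ref{prop:glue}(b) applies to $G=\delta N$. It yields an exact sequence
\begin{equation}\label{eq:U}
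0\to U\to\Rpi Z\to\delta N\to0,
\end{equation}
where $Z$ has a finite coresolution by $\add T$, the object $\Rpi T\oplus U$ is rigid, and
\[
\thick(\Rpi T\oplus U)=\thick(\Rpi T\oplus\delta N).
\]
By Lemma \ref{lem:per} for $B$ and $\overline B$, the right hand side is generated by the twists of $P_1B$ and of the $\overline B^{(a)}$. By \eqref{eq:columns} it is equally generated by the twists of $P_1B,\dots,P_pB$, so it is $\per A$. This proves the first claim.

For the second claim, induction lets us take $T$ and $N$ to be bundles over $B$ and $\overline B$. A finite coresolution by bundles splits locally, so $Z$ is a bundle over $B$. Since $\Rpi B$ is a summand of $A$, both $\Rpi T$ and $\Rpi Z$ are bundles over $A$. Locally $N$ is a summand of a free $\overline B$-module, so by \eqref{eq:columns} every stalk of $\delta N$ has projective dimension at most $1$. It follows from \eqref{eq:U} that every stalk of $U$ is projective.
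\end{proof}

\section{The converse}\label{sec:converse}

In this section $k=\mathbb C$, and every stratum $L_I$, including $X$, is smooth of codimension $|I|$ or empty. A \emph{tilting complex} is an object $T$ with $\thick T=\Db(\modu A)$ and $\Hom(T,T[i])=0$ for $i\ne0$. The following obstruction is familiar for varieties; see \cite{BH}.

\begin{proposition}\label{prop:necessary}
If $\Db(\modu A)$ has a tilting complex, then every stratum $Y$ has $h^{r,s}(Y)=0$ for $r\ne s$, and $\Pic Y$ is torsion-free.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:sod} and \eqref{eq:equiv} repeatedly, we obtain a semiorthogonal decomposition of $\Db(\modu A)$ in which $\Db(\coh L_I)$ occurs $\prod_{i\in I}(p_i-1)$ times. The embeddings come from exact functors of abelian categories, so they respect the standard dg enhancements.

Hochschild homology and $K_0$ are Morita invariant and additive on semiorthogonal decompositions \cite{Ke,Ta}. Hence $\HH_*(Y)$ and $K_0(Y)$ are direct summands of $\HH_*(\Lambda)$ and $K_0(\operatorname{proj}\Lambda)$, where $\Lambda$ is the finite dimensional endomorphism algebra of the tilting complex. It follows that $K_0(Y)$ is torsion-free and that
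\[
\HH_i(Y)=\bigoplus_{r-s=i}H^s(Y,\Omega^r_Y)=0\qquad\text{for }i<0.
\]
Hodge symmetry gives the first claim.

Let $\mathcal L$ be a line bundle with $\mathcal L^{\otimes m}\cong\O_Y$ for some $m\ge1$. The class $x=[\mathcal L]-1$ is nilpotent and satisfies $(1+x)^m=1$, so it is killed by a power of $m$. Thus $x=0$, and taking determinants gives $\mathcal L\cong\O_Y$.
\end{proof}

To treat complete intersections we need one more tilting bundle. We know of no reference for it, and derive it from Kuznetsov's semiorthogonal decomposition by a universal extension in the manner of \cite{HP}.

\begin{proposition}\label{prop:quadrics}
A smooth complete intersection $Y\subset\P^{e+2}$ of two quadrics, of even dimension $e\ge2$, has a tilting bundle.
\end{proposition}

\begin{proof}
Let $\B_0$ be the sheaf of even Clifford algebras on the pencil $\P^1$ of quadrics through $Y$, and let $q\colon Y\times\P^1\to Y$ be the projection. We use the following results of Kuznetsov \cite[Theorem 5.5 and Corollary 5.7]{Ku2}; the form of the functor is given by \cite[Section 4]{Ku2} and \cite[Theorem 6.3]{Ku1}.
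\begin{itemize}
\item There is a semiorthogonal decomposition
\[\Db(\coh Y)=\langle\Phi\,\Db(\modu\B_0),\O(1),\dots,\O(e-1)\rangle\]
with $\Phi$ fully faithful.
\item We have $\Phi(V)=\mathbf Rq_*(V\otimes^{\mathbf L}_{\B_0}\mathcal S)$, where $\mathcal S$ is a sheaf of $\B_0$-modules which is locally free over $\O_{Y\times\P^1}$. Up to a twist, $\mathcal S$ is the cokernel of Clifford multiplication by the tautological isotropic vector, which has constant rank by \cite[Lemma 2.5]{Ku2}.
\item As $e$ is even, $\B_0$ is Morita equivalent to the GL order on $\P^1$ with weight $2$ at the $e+3$ singular members of the pencil.
\end{itemize}
In particular $\modu\B_0$ has a tilting bundle $V$. The sheaf $V\otimes_{\B_0}\mathcal S$ is a vector bundle on $Y\times\P^1$. Hence $E=\Phi(V\otimes\O_{\P^1}(m))$ is a vector bundle on $Y$ for $m\gg0$, and it is rigid. Put $Q=\O(1)\oplus\dots\oplus\O(e-1)$. Since $\omega_Y=\O(1-e)$, the bundle $Q$ is rigid. Moreover $\Ext^*(Q,E)=0$, and $E\oplus Q$ generates $\Db(\coh Y)$.

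We claim that $H^j(E^\vee(t))=0$ for $j\ge2$ and $t\ge2-e$. For $2-e\le t\le0$ this follows from $\Ext^*(Q,E)=0$ by Serre duality. For $t\ge1$, use the Koszul complex of $e+1$ linear forms with no common zero on $Y$. It shows that $H^j(E^\vee(t))=0$ provided $H^{j+s-1}(E^\vee(t-s))=0$ for all $s\ge1$. If $j+s-1>e$, this group vanishes for dimension reasons. Otherwise $s\le e-1$, so $t-s\ge2-e$, and it vanishes by induction on $t$. This proves the claim.

Thus $\Ext^j(E,Q)=0$ for $j\ge2$. Form the universal extension
\[
0\to Q\otimes\Ext^1(E,Q)^*\to\widetilde E\to E\to0.
\]
For $j>0$ we have $\Ext^j(\widetilde E,Q)=0$, $\Ext^j(Q,\widetilde E)=0$ and $\Ext^j(\widetilde E,E)\cong\Ext^j(E,E)=0$. The first and third of these give $\Ext^j(\widetilde E,\widetilde E)=0$. So $\widetilde E\oplus Q$ is a tilting bundle.
\end{proof}

\begin{theorem}\label{thm:converse}
Suppose that each connected component of each stratum has dimension at most $1$, or is a surface of Kodaira dimension at most $0$, or is a complete intersection in a projective space, or has a tilting bundle. Then the following are equivalent.
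\begin{enumerate}
\item Every stratum has a tilting bundle.
\item $\modu A$ has a tilting bundle.
\item $\modu A$ has a tilting object.
\item $\Db(\modu A)$ has a tilting complex.
\item Every stratum has $h^{r,s}=0$ for $r\ne s$ and torsion-free Picard group.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:order} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(5) is Proposition \ref{prop:necessary}. Assume (5), and let $Y$ be a component of a stratum. We show that $Y$ has a tilting bundle.

If $\dim Y\le1$, then $Y$ is a point or $\P^1$.

If $Y$ is a surface of Kodaira dimension at most $0$, then it has geometric genus and irregularity $0$. By the Enriques classification it is rational or a blow-up of an Enriques surface. The second case is excluded, because there the Picard group has $2$-torsion. Every rational surface has a tilting bundle \cite{HP}.

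Finally, let $Y$ be a complete intersection of positive dimension. By the classification according to Hodge level \cite{Ra}, the vanishing of $h^{r,s}$ for $r\ne s$ forces $Y$ to be a linear space, a quadric, a cubic surface, or an even-dimensional intersection of two quadrics. These have tilting bundles by \cite{Be}, \cite{Ka}, \cite{HP} and Proposition \ref{prop:quadrics} respectively.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Weighted projective lines}
Let $X=\P^1$ with one weighted point $L$, and take $T=\O\oplus\O(1)$ and $N=\O_L$. The sequence of Lemma \ref{lem:approx} can be taken to be $0\to\O\to\O(1)\to\O_L\to0$. The $U_a$ are the $p-1$ line bundles lying strictly between $\Rpi\O$ and $\Rpi\O(1)$. So Theorem \ref{thm:one} gives the canonical tilting bundle of \cite{GL}, where \cite{LO} obtains the squid.

\subsection{Failure of the compatibility conditions}
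Let $X$ be the blow-up of $\P^2$ at a point, let $H$ be the pullback of a line, and give the exceptional curve $L=E$ weight $2$. The sheaf
\[
T=\O\oplus\O(H)\oplus\O(2H)\oplus\O_E
\]
is tilting on $X$ and violates (C1). We have
\[
\Ext^i_X(\O_E,\O_E(t))=H^i(\P^1,\O(t))\oplus H^{i-1}(\P^1,\O(t-1)),
\]
and this vanishes for all $i>0$ only when $t=0$. Every tilting sheaf $N$ on $E$ has two summands $\O_E(t)$, $\O_E(t+1)$. By \eqref{eq:adj}, the object $\Rpi T\oplus\delta N$ of \cite{LO} is therefore not rigid for any choice of $N$.

Now take $N=\O_E(-1)\oplus\O_E$. The second summand lies in $\add T$. The pulled back Koszul complex of the point gives a complex
\[
\O\to\O(H)^{\oplus2}\to\O(2H)\to\O_E
\]
in degrees $-1,\dots,2$, whose only cohomology is $\O(E)/\O=\O_E(-1)$. Theorem \ref{thm:one} yields the tilting object
\[
\Rpi T\ \oplus\ \big(\O=\O\hookrightarrow\O(E)\big)\ \oplus\ \big(\O_E(1)\to0\to\O_E\big).
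\]

\subsection{Weighted rational surfaces}
Let $X$ be a smooth rational surface over $\mathbb C$, and let the $L_i$ be smooth connected curves with normal crossings. By Theorem \ref{thm:converse}, $\modu A$ has a tilting object if and only if every $L_i$ is rational, and in that case it has a tilting bundle.

For existence, transversality is not needed. Let $L_1,\dots,L_n$ be distinct smooth rational curves, no three through a point, with arbitrary tangencies. They meet properly, and the structure sheaf of each finite scheme $L_i\cap L_j$ is a tilting bundle on it. So $\modu A$ has a tilting bundle by Theorem \ref{thm:order}.

\subsection{Weighted $\P^d$}
On projective space all strata are complete intersections, and we obtain a complete answer.

\begin{corollary}\label{cor:Pd}
Let $d\ge2$, and let $L_1,\dots,L_n\subset\P^d_{\mathbb C}$ be smooth hypersurfaces with normal crossings and arbitrary weights $p_i\ge2$. Then $\modu A$ has a tilting object if and only if one of the following holds.
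\begin{enumerate}
\item $d=2$ and every $L_i$ is a line or a conic.
\item Every $L_i$ is a hyperplane, except possibly for one quadric.
\item $d=3$, $n=1$ and $L_1$ is a cubic.
\item $d$ is even, $n=2$, and $L_1,L_2$ are quadrics.
\end{enumerate}
In each of these cases $\modu A$ has a tilting bundle.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:converse} and its proof, a tilting object exists exactly when every stratum of positive dimension is a linear space, a quadric, a cubic surface, or an even-dimensional intersection of two quadrics. A tilting bundle then exists too. This condition holds in cases (1)--(4), and for $d=2$ it is equivalent to (1).

Let $d\ge3$ and assume the condition. Each $L_i$ has degree at most $2$ or is a cubic surface. A cubic surface meets any other $L_j$ in a curve of positive genus, so its presence forces (3). If two of the $L_i$ are quadrics, their intersection has positive dimension $d-2$, so $d$ is even. A third hypersurface would cut out of it an odd-dimensional intersection of two or three quadrics, which is not allowed; so (4) holds. The remaining case is (2).
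\end{proof}

\end{document}
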